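\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}

\title[The height of watermelons with any number of branches]{The height of watermelons with wall: complete asymptotics for any number of branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine every moment of the height of $p$-watermelons of length $2n$ with wall up to an error $O(n^{-K})$, where $K$ is arbitrary, uniformly over all $p\ge1$. Feierl had found the first two terms for fixed $p$. The answer consists of three expansions with overlapping ranges. They are governed by theta functions for small $p$, by the GOE Tracy--Widom law when $p\to\infty$ and $p=o(n^2)$, and by a family of discrete laws when $p$ is of order $n^2$ or larger. As an application we show that Feierl's formula for the mean height holds with error $o(1)$ if and only if $p=o(n^{1/3})$.
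\end{abstract}

\maketitle

\section{Introduction}

Watermelons are those configurations of Fisher's vicious walkers~\cite{Fisher} in which the walkers start next to each other and finally return to where they started. This paper is about the variant in which they are confined to a half-line.

\begin{definition*}
A \emph{$p$-watermelon of length $2n$ with wall} consists of $p$ vertex disjoint paths with steps $(1,\pm1)$ in the closed upper half-plane, which join $(0,2i)$ to $(2n,2i)$ for $0\le i<p$. Its \emph{height} is the largest ordinate of any of its vertices. We write $H=H_{n,p}$ for the height of a uniformly chosen watermelon.
\end{definition*}

The mean height was found asymptotically by de Bruijn, Knuth and Rice~\cite{BKR} for $p=1$ and by Fulmek~\cite{Fulmek} for $p=2$. Katori, Izumi and Kobayashi~\cite{KIK} treated the higher moments for $p=2$. For every fixed $p$, Feierl~\cite{Feierl} proved that $H/\sqrt n$ has a limit law, given by a determinant of theta functions, and that
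\begin{equation}\label{eq:feierl}
\E H^s=s\kappa_s^{(p)}n^{s/2}-3\binom s2\kappa_{s-1}^{(p)}n^{(s-1)/2}-\frac32+O\big(n^{s/2-1}+n^{p/2-p^2}\log n\big),
\end{equation}
where $s\kappa_s^{(p)}$ is the $s$-th moment of the limit law.

Later work has concentrated on this limit law, which describes the maximum of $p$ non-intersecting Brownian excursions (see also Schehr et al.~\cite{SMCR}). Forrester, Majumdar and Schehr~\cite{FMS} predicted that it has GOE Tracy--Widom fluctuations as $p\to\infty$, and Liechty~\cite{Liechty} proved this. Nguyen and Remenik~\cite{NR} gave a Fredholm determinant for it and included the location of the maximum. In these results $n$ tends to infinity before $p$ does. For walks without wall, Baik and Liu~\cite{BL} found the limit law of the width when both parameters grow.

Here we remove from \eqref{eq:feierl} both the restriction to fixed $p$ and the restriction to two terms. Theorem~\ref{thm:moments} expands each moment to all orders, with no condition on the relative size of $p$ and $n$. Theorem~\ref{thm:law} expands the distribution function around the Tracy--Widom law, again to all orders.

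The proof runs as follows. The distribution function of $H$ is a quotient of a discrete and a continuous Gram determinant of Gegenbauer functions. For few branches we perturb this quotient around a determinant of Hermite functions, and for very many branches around a Hankel determinant. In both cases the main point is a logarithmic bound for a trace. It makes the error terms polynomial, and not exponential, in the size of the determinant, and this is why the three ranges overlap. In the middle range we turn the quotient into a Fredholm series on a contour, an idea taken from Baik and Liu~\cite{BL}, and apply the Liouville--Green method~\cite{Olver}. The correction terms are combinations of derivatives of the limit law. Expansions of this form were put forward for random matrices by Bornemann~\cite{Bornemann}, and our shifts of $n$ and $p$ play the same role as those in~\cite{Bornemann,JM}. We obtain this form by an integration by parts of the kind known as Virasoro constraints~\cite{ASvM}.

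Section~\ref{sec:main} contains the results. Section~\ref{sec:airy} treats the integrals that occur as correction terms, and Section~\ref{sec:exact} provides exact expressions. The remaining four sections contain the proofs of the theorems.

We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. Implied constants may depend on the orders of moments, expansions and derivatives, but never on $n$ or $p$. For matrices, $\|\cdot\|$ is the operator norm.

\section{Main results}\label{sec:main}

For integers $n,p\ge1$ set
\begin{gather*}
M=n+2p,\qquad \nu=n-\tfrac12,\qquad \lambda=\sqrt{M^2-\nu^2}=2\sqrt{(p+\tfrac14)(n+p-\tfrac14)},\qquad \rho=\frac{n(n-1)}M,\\
u=\Big(\frac{\nu}{\lambda^2}\Big)^{2/3},\qquad v=\Big(\frac{\lambda}{\nu^2}\Big)^{2/3},\qquad \sigma=\frac{u\lambda}2=\frac1{2\sqrt v},\qquad \eps=u+v\asymp\min\Big(p,\frac{n^2}p\Big)^{-2/3}.
\end{gather*}
Note that $2p-1\le H\le M-2$. Let $F$ be the GOE Tracy--Widom distribution function, and let $\mu_s=\int t^s\,dF(t)$. Finally, put
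\[
W(z)=\exp\Big(-\rho\,\frac{1-z}{1+z}\Big)=\sum_{k\ge0}w_kz^k,\qquad D_d(\rho)=\det_{0\le i,j<d}\big(\delta_{ij}-w_{d-1-i-j}\big),
\]
where $w_k=0$ for $k<0$.

\begin{theorem}\label{thm:moments}
For every integer $s\ge1$ there is a constant $A$ such that the following expansions hold for every $m\ge1$. The implied constants depend on $s$ and $m$ only.

(a) For all $n$ and $p$,
\[
\E\big(H+\tfrac32\big)^s=n^{s/2}\bigg(\sum_{k=0}^{m-1}\frac{a_{s,k}(p)}{n^k}+O\Big(\frac{p^{Am}}{n^m}\Big)\bigg).
\]
Here $a_{s,0}(p)=s\kappa_s^{(p)}$, and all $a_{s,k}(p)$ are given by the integrals \eqref{eq:ask}.

(b) For all $n$ and $p$ with $p\le n^2$,
\[
\E\Big(\frac{H+\frac32-\lambda}{\sigma}\Big)^s=\sum_{j+k<m}b_{s,j,k}\,u^jv^k+O(\eps^m).
\]
Each $b_{s,j,k}$ is a computable rational linear combination of $\mu_0,\mu_1,\dots$. The sum begins with
\[
\mu_s-\Big(\frac u{20}+\frac{2v}{15}\Big)s\mu_{s+1}-\Big(\frac{9u}{10}+\frac{7v}{30}\Big)s(s-1)\mu_{s-2}.
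\]

(c) For all $n$ and $p$,
\[
\E(M-2-H)^s=\sum_{k=0}^{m-1}\frac{c_{s,k}(\rho)}{M^k}+O\Big(\frac{(1+\rho)^{Am}}{M^m}\Big).
\]
Here $c_{s,0}(\rho)=\sum_{d\ge1}(d^s-(d-1)^s)D_d(\rho)$, and all $c_{s,k}(\rho)$ are given by the series \eqref{eq:csk}.
\end{theorem}

Let $\gamma=1/(2A)$. We may use (a) for $p\le n^\gamma$, (b) for $n^\gamma\le p\le n^{2-\gamma}$, and (c) for $p\ge n^{2-\gamma}$. Since $m$ is arbitrary, this determines each moment of $H$ up to $O(n^{-K})$ for every $K$, uniformly over all $p\ge1$. The order $s$ is fixed throughout, and we have not tried to optimise $A$.

\begin{theorem}\label{thm:law}
There are functions $F_{j,k}$ such that, for every $m\ge1$, all $n,p$ and all $L\in\Z$,
\[
\P\{H+2\le L\}=\sum_{j+k<m}u^jv^kF_{j,k}\Big(\frac{L-\lambda}\sigma\Big)+O(\eps^m).
\]
We have $F_{0,0}=F$, and every other $F_{j,k}$ is a finite linear combination of $F',F'',\dots$ with coefficients in $\Q[t]$. In particular,
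\[
F_{1,0}(t)=\frac{t^2}{20}F'(t)-\frac9{10}F''(t),\qquad F_{0,1}(t)=\frac{2t^2}{15}F'(t)-\frac25F''(t).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $n\to\infty$, and let $p=p(n)$ be arbitrary.

(i) We have $\E H=\kappa_1^{(p)}\sqrt n-\frac32+o(1)$ if and only if $p=o(n^{1/3})$.

(ii) Some affine normalisation of $H$ converges in law to $F$ if and only if $p\to\infty$ and $p=o(n^2)$.
\end{corollary}

\begin{remark}
For fixed $p$, part (a) contains \eqref{eq:feierl} and shows that no logarithm occurs at any order. Letting $n\to\infty$ in part (b) gives
\[
\kappa_1^{(p)}=(4p+1)^{1/2}+\frac{\mu_1}2(4p+1)^{-1/6}-\frac{\mu_2}{40}(4p+1)^{-5/6}+O(p^{-3/2}).
\]
With $\mu_1\approx-1.2065$ and $\mu_2\approx3.0635$, these three terms give $2.569$ for $p=2$ and $4.213$ for $p=5$. The values tabulated in~\cite{Feierl} are $2.577$ and $4.215$.
\end{remark}

\begin{remark}
If $n\to\infty$ and $n^2/(2p)\to\rho_0<\infty$, then \eqref{eq:deficit} below shows that $\P\{M-2-H\ge d\}\to D_d(\rho_0)$. For example, $D_1(\rho)=1-e^{-\rho}$ and $D_2(\rho)=1-2\rho e^{-\rho}-e^{-2\rho}$. Thus the height freezes at its largest possible value as $p$ passes the order $n^2$.
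\end{remark}

\section{Some multidimensional Airy integrals}\label{sec:airy}

We use two known facts about $F$. First, $F(t)$ is the Fredholm determinant of $I-\Ai(x+y+t)$ on $L^2(0,\infty)$, see~\cite{FS}. Second,
\[
F(t)=\exp\Big(-\frac12\int_t^\infty\big(\mathfrak q(x)+(x-t)\mathfrak q(x)^2\big)dx\Big),
\]
where $\mathfrak q''=x\mathfrak q+2\mathfrak q^3$, with $\mathfrak q\sim\Ai$ at $+\infty$ and $\mathfrak q\sim\sqrt{-x/2}$ at $-\infty$, see~\cite{HM,TW}. Differentiation gives, for every $l\ge0$,
\begin{equation}\label{eq:tails}
F^{(l)}(-t)\ll e^{-t^3/25},\qquad (1-F)^{(l)}(t)\ll e^{-t^{3/2}/2}\qquad(t\ge0).
\end{equation}

Write $S_k=\zeta_1^k+\dots+\zeta_r^k$. For a polynomial $f\in\Q[t][S_1,S_3,S_5,\dots]$ and $c>0$ define
\[
\cA[f]=\sum_{r\ge0}\frac{(-1)^r}{r!}\int_{(c+i\R)^r}f\,\det_{1\le i,j\le r}\Big(\frac1{\zeta_i+\zeta_j}\Big)\prod_{j=1}^re^{\zeta_j^3/3-t\zeta_j}\frac{d\zeta_j}{2\pi i}.
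\]
Since $1/(\zeta+\zeta')=\int_0^\infty e^{-x\zeta}e^{-x\zeta'}dx$, Gram's inequality bounds the determinant by $(2c)^{-r}$. So the series converges absolutely, and it does not depend on $c$. The same factorisation and the contour integral for $\Ai$ show that $\cA[1]=F$. Let $\mathcal I$ be the ideal generated by $S_1,S_3,\dots$.

\begin{lemma}\label{lem:loop}
For $f\in\mathcal I$, the function $\cA[f]$ is a finite linear combination of $F',F'',\dots$ over $\Q[t]$. In particular,
\[
\cA[S_1^l]=(-1)^lF^{(l)},\qquad \cA[S_3]=-tF',\qquad \cA[S_5]=-t^2F'-2F''.
\]
\end{lemma}

\begin{proof}
The first formula follows by differentiating with respect to $t$. The Cauchy determinant equals $\prod_i(2\zeta_i)^{-1}\prod_{i<j}\big(\frac{\zeta_i-\zeta_j}{\zeta_i+\zeta_j}\big)^2$. Applying $\sum_i\zeta_i^{2k+1}\partial/\partial\zeta_i$, $k\ge0$, to its logarithm gives
\[
-S_{2k}+4\sum_{i<j}\ \sum_{a+b=2k}\zeta_i^a\zeta_j^b=-(2k+1)S_{2k}+2\sum_{a+b=2k}S_aS_b,
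\]
where $a$ and $b$ are odd and positive. The term $-(2k+1)S_{2k}$ cancels the divergence of the vector field. Integration by parts therefore yields, for any polynomial $f$,
\[
\cA[S_{2k+3}f]=\cA\Big[\Big(tS_{2k+1}-2\sum_{a+b=2k}S_aS_b\Big)f-\sum_{j\text{ odd}}jS_{j+2k}\frac{\partial f}{\partial S_j}\Big].
\]
The argument on the right lies in $\mathcal I$. If $S_j$ is given degree $j$, it has lower degree than $S_{2k+3}f$. By induction everything reduces to positive powers of $S_1$. The cases $f=1$, $k=0,1$ give the last two formulas.
\end{proof}

\begin{lemma}\label{lem:cauchy}
Let $V\in\Q[t,\zeta][[u,v]]$ be odd in $\zeta$, let $R\in\Q[t,\zeta,\zeta'][[u,v]]$, and suppose that both vanish at $u=v=0$. Then
\[
\det_{1\le i,j\le r}\Big(e^{V(\zeta_i)}\Big(\frac1{\zeta_i+\zeta_j}+R(\zeta_i,\zeta_j)\Big)\Big)=\det_{1\le i,j\le r}\Big(\frac1{\zeta_i+\zeta_j}\Big)\sum_{j,k\ge0}f_{j,k}\,u^jv^k,
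\]
where $f_{0,0}=1$, and the other $f_{j,k}$ are elements of $\mathcal I$ that do not depend on $r$.
\end{lemma}

\begin{proof}
The factor $\exp\sum_iV(\zeta_i)$ is of the stated form. Let $C$ be the Cauchy matrix, write $R=\sum R_{ab}\zeta^a\zeta'^b$, and put $N_{ab}=\sum_{i,j}\zeta_i^a(C^{-1})_{ij}\zeta_j^b$. The remaining determinant is $\det C\cdot\det\big(I+(R_{ab})(N_{ab})\big)$, and only finitely many $R_{ab}$ matter at each order in $u,v$. Cauchy's formula for $C$ bordered by one row and one column gives
\[
\sum_{i,j}\frac{(C^{-1})_{ij}}{(x+\zeta_i)(y+\zeta_j)}=\frac1{x+y}\Big(1-\prod_i\frac{(x-\zeta_i)(y-\zeta_i)}{(x+\zeta_i)(y+\zeta_i)}\Big).
\]
With $X=1/x$ and $Y=1/y$ this reads
\[
\sum_{a,b\ge0}N_{ab}(-X)^a(-Y)^b=\frac1{X+Y}\Big(1-\exp\Big(-2\sum_{k\text{ odd}}\frac{S_k}k(X^k+Y^k)\Big)\Big).
\]
As $X+Y$ divides $X^k+Y^k$ for odd $k$, each $N_{ab}$ is an element of $\mathcal I$ independent of $r$. For later use we note that $N_{10}=N_{01}=2S_1^2$.
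\end{proof}

\section{Exact expressions and two elementary estimates}\label{sec:exact}

Let $\mathcal W$ be the space of functions $\cos^n\theta\cdot P(\sin\theta)$, where $P$ is an odd polynomial of degree less than $2p$. For integers $L\ge1$ put
\[
\langle f,g\rangle_L=\frac\pi L\sum_{|k|<L/2}(fg)\Big(\frac{\pi k}L\Big),\qquad \langle f,g\rangle=\int_{-\pi/2}^{\pi/2}fg\,d\theta .
\]

\begin{lemma}\label{lem:gram}
For every basis $(e_i)$ of $\mathcal W$ we have $\P\{H+2\le L\}=\det\langle e_i,e_j\rangle_L/\det\langle e_i,e_j\rangle$.
\end{lemma}

\begin{proof}
This is the Fourier form of the determinants used in~\cite{Feierl}. The quotient does not depend on the basis, so take $e_i=\cos^n\theta\sin(2i+1)\theta$, $0\le i<p$. Let $L\ge2p$. By diagonalising the adjacency matrix of $\{1,\dots,L-1\}$, we find that the number of walks with $2n$ steps from $2i+1$ to $2j+1$ in this set is
\[
\frac2L\sum_{k=1}^{L-1}\Big(2\cos\frac{\pi k}L\Big)^{2n}\sin\frac{(2i+1)\pi k}L\,\sin\frac{(2j+1)\pi k}L=\frac{2^{2n+1}}\pi\langle e_i,e_j\rangle_L .
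\]
By the Lindstr\"om--Gessel--Viennot theorem~\cite{Lindstrom}, the determinant of these numbers counts the watermelons with $H\le L-2$. Letting $L\to\infty$ counts all watermelons. If $L<2p$, there are fewer than $p$ positive nodes, and both sides vanish.
\end{proof}

Let $\psi_k$ be the multiple of $\cos^n\theta\,C_k^{(n)}(\sin\theta)$ with $\langle\psi_k,\psi_k\rangle=1$, where $C_k^{(n)}$ is the Gegenbauer polynomial (see \cite[Chapter~18]{DLMF}). Then $\psi_1,\psi_3,\dots,\psi_{2p-1}$ is an orthonormal basis of $\mathcal W$, and
\[
\mathcal H\psi_k=(n+k)^2\psi_k,\qquad \mathcal H=-\frac{d^2}{d\theta^2}+\frac{n(n-1)}{\cos^2\theta}.
\]
We set $\theta=i\tau$, $y=\tanh\tau$, $\Psi(\tau)=\psi_{2p}(i\tau)$ and $q=\Psi'/\Psi$, and regard $q$ as a function of $y$. The function $\Psi$ is even, and
\begin{equation}\label{eq:ode}
\Psi''=\big(M^2-n(n-1)(1-y^2)\big)\Psi=\big(\lambda^2+\nu^2y^2+\tfrac14(1-y^2)\big)\Psi .
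\end{equation}
The standard formulas for the norm, the value at $0$ and the leading coefficient of $C_{2p}^{(n)}$ give
\begin{equation}\label{eq:norm}
\Psi(0)^2=\frac M\pi\,\frac{\Gamma(n+p)\Gamma(p+\frac12)}{\Gamma(n+p+\frac12)\Gamma(p+1)},\qquad
\lim_{\tau\to\infty}2\pi e^{-2M\tau}\Psi(\tau)^2=\prod_{j=0}^{n-1}\frac{M-j}{M+j}.
\end{equation}
For any function $g$ define
\begin{equation}\label{eq:k}
k_g(x,x')=\frac{xg(x')-x'g(x)}{x^2-x'^2}=\frac{g(x)+g(x')}{2(x+x')}-\frac{g(x)-g(x')}{2(x-x')}.
\end{equation}

\begin{lemma}\label{lem:fredholm}
Let $\mathcal C$ be a small clockwise circle around $y=1$, or a contour in $\Re y>0$ from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$ that avoids $[1,\infty)$. Then, for $L\ge1$,
\begin{equation}\label{eq:fredholm}
\P\{H+2\le L\}=\sum_{r\ge0}\frac{(-1)^r}{r!}\int_{\mathcal C^r}\det_{1\le i,j\le r}k_q(y_i,y_j)\prod_{j=1}^r\frac{2\pi\Psi(\tau_j)^2}{M(e^{2L\tau_j}-1)}\,\frac{dy_j}{2\pi i}.
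\end{equation}
Moreover, in the half-plane $\Re y>0$ we have
\begin{equation}\label{eq:herglotz}
\Re q>0,\qquad\Big|\frac{dq}{dy}\Big|\le\frac{\Re q}{\Re y},\qquad\big|\det k_q(y_i,y_j)\big|\le\prod_j\frac{\Re q(y_j)}{\Re y_j}.
\end{equation}
\end{lemma}

\begin{proof}
For odd $a,b<2p$, the product $\psi_a\psi_b$ is an even trigonometric polynomial in $2\theta$ that vanishes at $\pm\pi/2$. Hence
\[
\langle\psi_a,\psi_b\rangle_L-\delta_{ab}=2\sum_{l\ge1}\int_{-\pi/2}^{\pi/2}\psi_a\psi_b\,e^{2ilL\theta}d\theta=-2i\int_{\mathcal C}\frac{\psi_a\psi_b\cosh^2\tau}{e^{2L\tau}-1}\,dy .
\]
For the second equality we shift the path into $\Im\theta>0$, where it becomes an anticlockwise circle around $y=1$. The last integrand is rational in $y$, has no other pole in $\Re y>0$, and is $O(|y|^{-2n-1})$ at infinity. So both choices of $\mathcal C$ are allowed.

Write $\psi=\psi_{2p}$. Applying $\mathcal H-M^2$ to the three-term recurrence $\sin\theta\,\psi=\xi_+\psi_{2p+1}+\xi_-\psi_{2p-1}$ and eliminating $\psi_{2p+1}$, we get $2M\xi_-\psi_{2p-1}=\cos\theta\,\psi'+M\sin\theta\,\psi$. We insert this into the Christoffel--Darboux formula and take the odd part. The result is
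\begin{align*}
\sum_{j<p}\psi_{2j+1}(\theta_1)\psi_{2j+1}(\theta_2)
&=\frac{\sin\theta_1\cos\theta_2\,\psi(\theta_1)\psi'(\theta_2)-\sin\theta_2\cos\theta_1\,\psi'(\theta_1)\psi(\theta_2)}{2M(\sin^2\theta_1-\sin^2\theta_2)}\\
&=-\frac{\Psi(\tau_1)\Psi(\tau_2)\,k_q(y_1,y_2)}{2M\cosh\tau_1\cosh\tau_2}.
\end{align*}
Now \eqref{eq:fredholm} follows from Lemma~\ref{lem:gram} and the identity $\det(I+XY)=\det(I+YX)$.

The zeros of $C_{2p}^{(n)}$ lie in $(-1,1)$, so $\Psi$ is a multiple of $\cosh^M\tau\prod_{j=1}^p(y^2+x_j^2)$ with real $x_j$. Consequently,
\[
q=ny+\sum_j(1+x_j^2)\Big(\frac1{y-ix_j}+\frac1{y+ix_j}\Big),\qquad k_q(y,y')=\sum_j\frac{2(1+x_j^2)\,yy'}{(y^2+x_j^2)(y'^2+x_j^2)}.
\]
The first formula gives the first two claims in \eqref{eq:herglotz}. The third follows from Gram's inequality, because $2|y|^2|y^2+x^2|^{-2}\le|y-ix|^{-2}+|y+ix|^{-2}$ for real $x$.
\end{proof}

Each of the following two estimates will be used twice. Let $G$ be a positive semidefinite $r\times r$ matrix with eigenvalues $g_i$, and let $E$ be a complex matrix with $\|E\|\le1/r$. Weyl's inequality for singular values gives
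\begin{equation}\label{eq:det}
|\det(G+E)|\le\prod_i(g_i+1/r)\le\exp(\tr G-r+1).
\end{equation}
The second estimate is Sheppard's correction for grouped data. If $\Phi'$ is a Schwartz function, $0<h\le1$ and $K\ge2$, then Poisson summation gives
\begin{multline}\label{eq:sheppard}
\sum_{t\in t_0+h\Z}\Big(t-\frac h2\Big)^s\big(\Phi(t)-\Phi(t-h)\big)=\sum_{0\le i\le s/2}\binom s{2i}\frac{(h/2)^{2i}}{2i+1}\int t^{s-2i}\Phi'(t)\,dt\\
+O\Big(h^K\sum_{k\le K}\int(1+|t|)^s|\Phi^{(k+1)}(t)|\,dt\Big).
\end{multline}

\section{Proof of Theorem~\ref{thm:moments}(a): Few branches}\label{sec:few}

In this section $A$ denotes an absolute constant that may grow from line to line. Let $\varphi_k$ be the orthonormal Hermite functions, so that $\varphi_k''=(x^2-2k-1)\varphi_k$. The ladder relations and Sobolev's inequality give $\|x^j\varphi_k^{(l)}\|_\infty\ll(k+1)^{(j+l+1)/2}$.

Fix a smooth function $\chi$ with values in $[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For $0\le i<p$, $x\in\R$ and $0\le\eta\le1$ put
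\[
e_i(x,\eta)=\chi(\eta x^2)\,\varphi_{2i+1}(\xi)\,\omega,\qquad \xi=\frac{\sin(\sqrt\eta\,x)}{\sqrt\eta},\qquad\omega=e^{\xi^2/2}\cos^{1/\eta}(\sqrt\eta\,x).
\]
The functions $\xi/x$ and $(\log\omega)/(\eta x^4)$ are analytic in $\eta x^2\in[0,1]$, and there $|\xi|\ge|x|/2$ and $\omega\le1$. So $e_i$ is smooth up to $\eta=0$, where it equals $\varphi_{2i+1}(x)$, and
\begin{equation}\label{eq:schwartz}
x^j\partial_x^k\partial_\eta^le_i(x,\eta)\ll p^{A(1+j+k+l)}.
\end{equation}
Define positive semidefinite $p\times p$ matrices by
\[
G_{ij}(t,\eta)=\frac\pi t\sum_{k\in\Z}(e_ie_j)\Big(\frac{\pi k}t,\eta\Big),\qquad G_{ij}(\infty,\eta)=\int_\R e_ie_j\,dx .
\]
Then $G(\infty,0)=I$. Let $\partial$ be any partial derivative of order $k\ge0$ in $(t,\eta)$, and let $K\ge1$. From \eqref{eq:schwartz} we obtain $\|\partial G(\infty,\eta)\|\ll p^{A(k+1)}$ and
\begin{equation}\label{eq:G}
\|\partial G(t,\eta)\|\ll p^{A(k+K)}t^K\quad(t\le1),\qquad\|\partial(G(t,\eta)-G(\infty,\eta))\|\ll p^{A(k+K)}t^{-K}\quad(t\ge1).
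\end{equation}
The first bound uses $e_i(0,\eta)=0$, and the second uses Poisson summation.

\begin{lemma}\label{lem:trace}
For all $t>0$ we have $\tr G(t,0)\le p+A\log(2p)$.
\end{lemma}

\begin{proof}
By \eqref{eq:G} we may assume that $t\le(2p)^A$. Let $\varphi=\varphi_{2p}$, $Q=4p+1-x^2$ and $U=\varphi'^2+Q\varphi^2$. The Christoffel--Darboux formula at the points $(x,\pm x)$ gives
\[
4\sum_{i<p}\varphi_{2i+1}(x)^2=U(x)+\frac{\varphi(x)\varphi'(x)}x .
\]
Since $U'=-2x\varphi^2$, the even function $U$ decreases on $(0,\infty)$. Therefore $\frac\pi t\sum_{k\ne0}U(\pi k/t)\le\int_\R U=4p+1$.

At a point where $|\varphi\varphi'|$ is maximal we have $\varphi'^2=Q\varphi^2$, so that $Q>0$ and $|\varphi\varphi'|=\sqrt Q\,\varphi^2$. This is bounded by an absolute constant, by the classical uniform estimate $|\varphi_k(x)|\ll(2k+1-x^2)^{-1/4}$ for $x^2<2k+1$, see~\cite{AW}. Hence $\varphi\varphi'\ll\min(1,p^2/|x|)$. The second term thus contributes $O\big(\sum_{k\ge1}k^{-1}\min(1,p^2t/k)\big)=O(\log 2p)$.
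\end{proof}

By \eqref{eq:det} and Lemma~\ref{lem:trace}, the determinant is $O(p^A)$ on the complex ball of radius $1/p$ around $G(t,0)$, for every $t\in(0,\infty]$. By Cauchy's estimate, its $k$-th differential is $O(p^{A+k})$ on the ball of half this radius. Choose $\eta_p=(2p)^{-A}$ so small that $\|G(t,\eta)-G(t,0)\|\le1/(4p)$ for all $t\in(0,\infty]$ and $\eta\le\eta_p$. Then $\det G(\infty,\eta)\ge\frac12$, and by the chain rule the derivatives of order $k$ of
\[
\Phi(t,\eta)=\frac{\det G(t,\eta)}{\det G(\infty,\eta)}
\]
are $O(p^{A(k+1)})$. Outside the range $(2p)^{-A}\le t\le(2p)^A$, the matrix $G(t,\eta)$ is within $1/(2p)$ of $0$ or of $I$, and there $\Phi$ inherits the decay in \eqref{eq:G}. Altogether,
\begin{equation}\label{eq:Phi}
\partial\Phi\ll p^{A(k+K)}t^K\quad(t\le1),\qquad\partial(\Phi-1)\ll p^{A(k+K)}t^{-K}\quad(t\ge1).
\end{equation}
We extend $\Phi$ by zero to $t\le0$.

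Now suppose that $1/n\le\eta_p$. With $\chi$ omitted, the functions $e_i(\sqrt n\,\theta,1/n)$ form a basis of $\mathcal W$. The cut-off acts only where $|\xi|\ge\sqrt n/2$, and there these functions are $O(p^{AK}n^{-K})$ for every $K$. So the two matrices of Lemma~\ref{lem:gram}, multiplied by $\sqrt n$, differ from $G(L/\sqrt n,1/n)$ and $G(\infty,1/n)$ by $O(p^{AK}n^{-K})$. After decreasing $\eta_p$ if necessary, we get
\[
\P\{H+2\le L\}=\Phi\big(L/\sqrt n,1/n\big)+O(p^{AK}n^{-K})\qquad(L\ge1).
\]
We insert this into $\E(H+\frac32)^s=\sum_{L=1}^M(L-\frac12)^s\,\P\{H+2=L\}$. By \eqref{eq:Phi}, the resulting sum can be extended to all $L$ at a negligible cost. We then apply \eqref{eq:sheppard} with $h=n^{-1/2}$ and $K=2m$, followed by Taylor's formula in $\eta$. This proves (a), with
\begin{equation}\label{eq:ask}
a_{s,k}(p)=\sum_{\substack{i+l=k\\ 2i\le s}}\binom s{2i}\frac1{4^i(2i+1)\,l!}\int_0^\infty t^{s-2i}\,\partial_t\partial_\eta^l\Phi(t,0)\,dt\ \ll\ p^{A(s+k)}.
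\end{equation}
The entries of $\partial_\eta^lG(t,0)$ are finite combinations of the theta series $t^{-2a-1}\sum_kk^{2a}e^{-\pi^2k^2/t^2}$. Comparison with \eqref{eq:feierl} gives $a_{s,0}(p)=s\kappa_s^{(p)}$.

If $1/n>\eta_p$, then $n$ and $H$ are bounded by a power of $2p$. In this case the bound in \eqref{eq:ask} shows that (a) holds trivially, once the constant of the theorem is large enough in terms of $s$.\qed

\section{Proof of Theorem~\ref{thm:moments}(c): Very many branches}\label{sec:many}

Let $\Delta=M-2-H$, and take $L=M-d$ with $1\le d\le M/2$. Put $z=e^{-2\tau}=(1-y)/(1+y)$ and $\eta=1/M$. By \eqref{eq:norm},
\[
2\pi\Psi^2=e^{\beta}z^{-M}W(z)\phi(z)^2,\qquad\beta=\rho+\sum_{j=0}^{n-1}\log\frac{M-j}{M+j},
\]
where $\phi$ is a power series with $\phi(0)=1$. With $\vartheta=z\,d/dz$ and $b=z/(1+z)^2$, equation \eqref{eq:ode} and the definition of $q$ become
\begin{equation}\label{eq:phi}
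\vartheta\phi=\eta(\vartheta+\rho b)^2\phi,\qquad\tilde q:=\frac qM=1-2\eta\Big(\rho b+\frac{\vartheta\phi}\phi\Big).
\end{equation}
We use \eqref{eq:fredholm} with a small circle and change to the variable $z$. Since $L\ge d$, the factor $1/(1-z^L)$ does not affect the residues. We obtain $\P\{\Delta\ge d\}=\det(I-CB)$, where, for $0\le i,j<d$,
\[
B_{ij}=[z^{d-1-i-j}]\,e^\beta W\phi^2,\qquad C_{ij}=[z^iz'^j]\Big(\frac{\tilde q(z)+\tilde q(z')}{2(1-zz')}+\frac{\tilde q(z)-\tilde q(z')}{2(z-z')}\Big).
\]

\begin{lemma}\label{lem:hankel}
Let $d\ge1$, $\rho\ge0$, $\Lambda=2(1+\rho)d^2$ and $d_*=\lceil20(1+\rho)\rceil$. Regard $\eta$ and $\beta$ as independent complex variables. There are absolute constants $c,A_0>0$ such that $\det(I-CB)$ is analytic for $|\eta|,|\beta|\le c\Lambda^{-3}$, and there
\[
\det(I-CB)\ll E_d:=d^{A_0}\exp\big(-\max(d-d_*,0)/20\big).
\]
\end{lemma}

\begin{proof}
We work in $\C[z]/(z^{2d})$ with the $\ell^1$-norm of the coefficients. The operator $\vartheta+\rho b$ has norm at most $\Lambda$, its range consists of series without constant term, and $\vartheta^{-1}$ has norm $1$ on such series. By iteration, \eqref{eq:phi} has a unique solution with $\phi(0)=1$. It is analytic in $\eta$ and satisfies $\|\phi-1\|\le2|\eta|\Lambda^2$, and it follows that $\|\tilde q-1\|\ll|\eta|\Lambda$.

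Let $B_0=(w_{d-1-i-j})$. This matrix is real and symmetric. Since $|W|\le1$ in the unit disc, we have $|w_k|\le1$ and $\|B_0\|\le1$. Hence $\|CB-B_0\|\ll d(|\beta|+|\eta|\Lambda^2)$, and for small $c$ this norm is at most $1/d$. We use the first inequality in \eqref{eq:det} together with $1+x\le e^{x-x^2/5}$ for $-1\le x\le2$. This gives
\[
\det(I-CB)\ll\exp\big(|\tr B_0|-\tfrac15\tr B_0^2\big).
\]
The trace $\sum_iw_{d-1-2i}$ is the integral of $W$ against a Dirichlet kernel, and so it is $O(\log2d)$.

Next, let $r^2=1-1/(10(1+\rho))$. On the right half of the circle $|z|=r$ we have $|W|^2\ge e^{-2\rho(1-r^2)}\ge e^{-1/5}$. As $\sum w_k^2\le1$, Parseval's identity gives $\sum_{k<d_*}w_k^2\ge\frac12e^{-1/5}-r^{2d_*}\ge\frac14$. Therefore $\tr B_0^2=\sum_{k<d}(d-k)w_k^2\ge\max(d-d_*,0)/4$.
\end{proof}

The actual value of $\beta$ is $-\sum_{i\ge1}\frac2{2i+1}\sum_{j<n}(j/M)^{2i+1}$. The $i$-th term is at most $\rho(\rho/M)^i$. By Faulhaber's theorem, $\sum_{j<n}j^{2i+1}$ is a polynomial of degree $i+1$ in $n(n-1)=\rho M$. For $\rho\le M/2$ it follows that
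\[
\beta=\sum_{1\le k<m}\beta_k(\rho)M^{-k}+O\big((1+\rho)^{2m}M^{-m}\big),
\]
with polynomials $\beta_k(\rho)\ll(1+\rho)^{2k}$. Let $D_{d,k}(\rho)$ be the coefficient of $\eta^k$ in $\det(I-CB)$ after the formal substitution $\beta=\sum_k\beta_k(\rho)\eta^k$. Then $D_{d,0}=D_d$, and Cauchy's estimate gives $D_{d,k}\ll E_d((1+\rho)^5d^6)^k$.

Suppose that $M$ is large and $1+\rho\le M^{1/20}$. For $d\le d_0=\lfloor M^{1/10}\rfloor$ we have $(1+\rho)^5d^6\le M^{17/20}$. So Lemma~\ref{lem:hankel} applies, and it yields
\begin{equation}\label{eq:deficit}
\P\{\Delta\ge d\}=\sum_{k<m}D_{d,k}(\rho)M^{-k}+O\Big(E_d\big((1+\rho)^5d^6/M\big)^m\Big).
\end{equation}
We multiply by $d^s-(d-1)^s$ and sum over $d$. The terms with $d>d_0$ are smaller than any power of $1/M$ on both sides. Indeed, $d_0\ge2d_*$, $\Delta\le M$, and $\P\{\Delta\ge d\}\le\P\{\Delta\ge d_0\}\ll E_{d_0}$ for such $d$. This proves (c), with
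\begin{equation}\label{eq:csk}
c_{s,k}(\rho)=\sum_{d\ge1}\big(d^s-(d-1)^s\big)D_{d,k}(\rho)\ \ll\ (1+\rho)^{A_0+s+11k}.
\end{equation}
In the remaining case we have $\Delta\le M\ll(1+\rho)^{20}$, and (c) is trivial for large $A$.\qed

\section{Proof of Theorem~\ref{thm:law}: The Tracy--Widom expansion}\label{sec:law}

The functions $F_{j,k}$ will be bounded, so we may assume that $\eps$ is small in terms of $m$. Put $\ell=\log(1/\eps)$ and $t=(L-\lambda)/\sigma$. Until the last paragraph of this section we assume that $|t|\le\ell$. The symbol $O^*$ denotes a bound that holds up to a power of $\ell$.

We rescale by setting $y=\sqrt v\,\zeta$, $g(\zeta)=q/\lambda$ and $D=(1-v\zeta^2)\,d/d\zeta=\sqrt v\,d/d\tau$. Then $g=uD\Psi/\Psi$ and $2L\sqrt v=2/u+t$. Equation \eqref{eq:ode} becomes $u^2D^2\Psi=Q\Psi$, that is,
\begin{equation}\label{eq:riccati}
g^2+uDg=Q,\qquad Q=1+u\zeta^2+\tfrac14u^2v(1-v\zeta^2).
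\end{equation}
In \eqref{eq:fredholm} the kernel becomes $k_g(\zeta_i,\zeta_j)$ and the measure becomes $\Omega(\zeta)\,d\zeta/(2\pi i)$, where
\[
\Omega=\frac{2\pi\lambda\,\Psi^2}{M(e^{2L\tau}-1)}.
\]

Equation \eqref{eq:riccati} has a unique formal solution $\hat g\in\Q[\zeta,v][[u]]$ with constant term $1$, namely
\[
\hat g=1+\tfrac12u\zeta^2-\tfrac18u^2\big(\zeta^4+(4\zeta-v)(1-v\zeta^2)\big)+\cdots.
\]
Let $\alpha$ be its even part with respect to $\zeta$. The odd part of \eqref{eq:riccati} shows that $\hat g=\alpha-uD\alpha/(2\alpha)$. Define formal series $V$ and $R$ by
\[
\int_0^\zeta\Big(\frac{2(\alpha(\xi)-1)}u-t\Big)\frac{d\xi}{1-v\xi^2}=\frac{\zeta^3}3-t\zeta+V(\zeta),\qquad
\frac{k_{\hat g}(\zeta,\zeta')}{\sqrt{\alpha(\zeta)\alpha(\zeta')}}=\frac1{\zeta+\zeta'}+R(\zeta,\zeta').
\]
The series $V$ is odd. The coefficients of $R$ are polynomials, because by \eqref{eq:k} the residue of $k_{\hat g}$ at $\zeta'=-\zeta$ is $\alpha(\zeta)$. So Lemma~\ref{lem:cauchy} applies, and we define $F_{j,k}=\cA[f_{j,k}]$. By Lemma~\ref{lem:loop}, these functions have the form stated in the theorem. To first order,
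\[
V=-\frac{u\zeta^5}{20}+v\Big(\frac{\zeta^5}5-\frac{t\zeta^3}3\Big)+\cdots,\qquad R=-\frac u4(\zeta+\zeta')+\cdots.
\]
Thus $f_{1,0}=-S_5/20-S_1^2$ and $f_{0,1}=S_5/5-tS_3/3$, and Lemma~\ref{lem:loop} gives the formulas for $F_{1,0}$ and $F_{0,1}$.

The next lemma justifies the formal solution near the origin. The lemma after it controls the integrand far from the origin.

\begin{lemma}\label{lem:local}
Fix $N\ge1$, and truncate the formal series after total degree $N$ in $u,v$. For $|\zeta|\le2\ell$ and $\Re\zeta\ge1/\ell$ we have
\[
g=\hat g+O^*(\eps^N),\qquad g'=\hat g'+O^*(\eps^N),\qquad\Omega=\alpha^{-1}e^{\zeta^3/3-t\zeta+V}\big(1+O^*(\eps^N)\big).
\]
\end{lemma}

\begin{proof}
Let $\alpha_N$ be $\alpha$ truncated after the term $u^N$, and let $\Theta(\zeta)=u^{-1}\int_0^\zeta\alpha_N\,d\xi/(1-v\xi^2)$. On $|\zeta|\le3\ell$, the two functions $Y=\alpha_N^{-1/2}e^{\pm\Theta}$ solve one equation $u^2D^2Y=\tilde QY$, and $\tilde Q=Q+O^*(u^{N+1})$. Since $\Psi$ and $\alpha_N$ are even, variation of constants gives
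\[
\Psi|_\zeta=\Psi(0)\sqrt{\frac{\alpha_N(0)}{\alpha_N(\zeta)}}\cosh\Theta(\zeta)+\int_0^\zeta\frac{\sinh(\Theta(\zeta)-\Theta(\xi))}{\sqrt{\alpha_N(\zeta)\alpha_N(\xi)}}\,\frac{Q(\xi)-\tilde Q(\xi)}u\,\frac{\Psi|_\xi\,d\xi}{1-v\xi^2}.
\]
Let $\Re\zeta\ge1/(2\ell)$. As $u\Theta'=1+O^*(\eps)$, the function $\Re\Theta$ increases along the segment $[0,\zeta]$, and $\Re\Theta(\zeta)\ge1/(4u\ell)$. Gronwall's inequality, applied to $e^{-\Theta}\Psi$, gives
\[
\Psi=\tfrac12\Psi(0)\sqrt{\alpha_N(0)/\alpha_N}\;e^{\Theta}\big(1+O^*(\eps^N)\big).
\]
The error term is analytic, so the claims on $g$ and $g'$ follow from Cauchy's estimate. Also, $e^{-2L\tau}=O(\eps^N)$. For the claim on $\Omega$ it therefore remains to prove that
\begin{equation}\label{eq:amplitude}
\frac{2M}{\pi\lambda\Psi(0)^2}=\alpha_N(0)+O(u^{N+1}).
\end{equation}

The Ferrers function $Y(\tau)=\mathsf P_{n-1}^{-M}(\tanh\tau)$ solves \eqref{eq:ode} and decays as $\tau\to\infty$. Put $h=-Y'/(\lambda Y)$, regarded as a function of $\zeta$. By \cite[(14.5.1), (14.5.2)]{DLMF},
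\[
\lambda h(0)=\frac{2\,\Gamma(n+p+\frac12)\Gamma(p+1)}{\Gamma(n+p)\Gamma(p+\frac12)}.
\]
So by \eqref{eq:norm}, $h(0)$ is the left side of \eqref{eq:amplitude}. Since $Q>0$, the product $YY'$ increases to $0$. Hence $h$ is finite and positive for $0\le\zeta\le2$, and it satisfies $uDh=h^2-Q$. We must have $h\le2$ on $[0,1]$, since otherwise $h$ would blow up before $\zeta=2$. The function $\tilde h=\alpha_N+uD\alpha_N/(2\alpha_N)$ satisfies the same equation with $\tilde Q$ in place of $Q$. Thus, on $[0,1]$,
\[
uD(h-\tilde h)=(h+\tilde h)(h-\tilde h)+O(u^{N+1}),\qquad h+\tilde h\ge\tfrac12 .
\]
Integrating from $1$ down to $0$ gives $h(0)-\tilde h(0)\ll e^{-1/(2u)}+u^{N+1}$, which is \eqref{eq:amplitude}.
\end{proof}

\begin{lemma}\label{lem:ray}
Let $\zeta=re^{\pm i\pi/3}$ and $\zeta_0=r_0e^{\pm i\pi/3}$ with $r\ge r_0\ge\ell$. Then
\[
|\Omega(\zeta)|\,\frac{\Re g(\zeta)}{\Re\zeta}\ll|\Omega(\zeta_0)|\,\frac{r_0^3}{r^2}.
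\]
\end{lemma}

\begin{proof}
By symmetry we take the upper sign. Let $g_0=\sqrt{1+u\zeta^2}$. Then $0\le\arg g_0\le\pi/3$ and $|g_0|^2\ge(1+ur^2)/2$. By \eqref{eq:herglotz} we have $\Re g>0$ and $|g'|\le2|g|/r$. The first of these implies $|g+g_0|\ge\frac12\max(|g|,|g_0|)$. Since $g^2-g_0^2=u(1-v\zeta^2)(uv/4-g')$ by \eqref{eq:riccati}, we find
\[
|g-g_0|\le5u|1-v\zeta^2|/r .
\]
In particular $\Re g/\Re\zeta\ll1$. Moreover,
\[
\frac d{dr}\log\big(\Psi^2e^{-2L\tau}\big)=e^{i\pi/3}\,\frac{2(g-1)/u-t}{1-v\zeta^2}=Z-\frac{te^{i\pi/3}}{1-v\zeta^2}+O\Big(\frac1r\Big),\qquad Z=\frac{-2r^2}{(1+g_0)(1-v\zeta^2)}.
\]
Here $\arg(1+g_0)\in[0,\pi/3]$ and $\arg(1-v\zeta^2)\in[-\pi/3,0]$, so that $\Re Z\le-|Z|/2$. The term containing $t$ has modulus at most $2|Z|/\ell$. Finally,
\[
r|Z|\ge\frac{r^3}{(1+\sqrt u\,r)(1+vr^2)}\ge\frac{\ell^3}2,
\]
since the middle expression increases with $r$. So the real part of the derivative is at most $-3/r$, and $r^3|\Psi^2e^{-2L\tau}|$ decreases. To finish, we use $\Re\tau\ge\Re y/(1+|y|^2)$ and $2L\sqrt v\ge1$. They give $|1-e^{-2L\tau}|^{-1}\le1+1/(2L\Re\tau)\ll r$.
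\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Put $T=(K\ell)^{1/3}$. By \eqref{eq:tails} we can fix $K=K(m)$ so that the sum in the theorem is $O(\eps^m)$ for $t\le1-T$. For $t\ge\ell-1$ it is $1+O(\eps^m)$. We first assume that $-T\le t\le\ell$.

In the $\zeta$-plane we choose the contour that consists of the segment $J=\{1/T+ix:|x|\le\ell\}$, the horizontal segments from $1/T\pm i\ell$ to $\ell/\sqrt3\pm i\ell$, and the rays $\arg\zeta=\pm\pi/3$ from there to infinity. On $J$ we have
\begin{equation}\label{eq:gauss}
|e^{\zeta^3/3-t\zeta}|\le e^{4/3}e^{-x^2/T}.
\end{equation}
On the horizontal segments this modulus is at most $e^{-\ell^2/(2T)}$. By Lemmas~\ref{lem:local} and~\ref{lem:ray}, the integral of $|\Omega|\,\Re g/\Re\zeta$ is $O(T^{3/2})$ over $J$ and $O^*(e^{-\ell^2/(2T)})$ over the rest of the contour. By the last bound in \eqref{eq:herglotz}, restricting all integrals in \eqref{eq:fredholm} to $J$ causes an error $O^*(\exp(O(T^{3/2})-\ell^2/(2T)))$. This is smaller than any power of $\eps$.

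What remains is the Fredholm series of a kernel $\cK$ on $J$ with respect to the measure $e^{\zeta^3/3-t\zeta}d\zeta/(2\pi i)$. By Lemma~\ref{lem:local}, after a conjugation by $\sqrt\alpha$ we have $\cK=\cK_N(u,v)+O^*(\eps^N)$. Here $\cK_N$ consists of the terms of total degree less than $N$ in $e^{V(\zeta)}\big((\zeta+\zeta')^{-1}+R(\zeta,\zeta')\big)$. For complex $z$ let $P(z)$ be the Fredholm series of
\[
\cK_N(zu,zv)+z^N\big(\cK-\cK_N(u,v)\big).
\]
For $|z|\le\eps^{-1/2}$ this kernel is $(\zeta+\zeta')^{-1}+O^*(\eps^{1/2})$, and so its modulus is at most $T$. By Hadamard's inequality and \eqref{eq:gauss}, the function $P$ is analytic in this disc, and
\[
|P(z)|\le\sum_{r\ge0}\frac{r^{r/2}}{r!}(2T^{3/2})^r\le e^{C_0T^3}=\eps^{-C_0K},
\]
where $C_0$ is absolute. We choose $N\ge2(m+C_0K)$. By Cauchy's estimate, $P(1)$ is then the sum of the first $N$ Taylor coefficients of $P$, up to $O(\eps^m)$.

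By Lemma~\ref{lem:cauchy}, this sum is $\sum_{j+k<N}u^jv^k\cA[f_{j,k}]$, except that the integrals run over $J$ and not over the whole line $\Re\zeta=1/T$. On this line the Cauchy determinant has modulus at most $(T/2)^r$, and $f_{j,k}$ is bounded by a fixed power of $\ell+\sum_i|\zeta_i|$. So by \eqref{eq:gauss}, completing the integrals again costs less than any power of $\eps$. The terms with $j+k\ge m$ are $O(\eps^m)$, since the $F_{j,k}$ are bounded. This proves the theorem for $-T\le t\le\ell$.

The admissible values of $t$ have spacing $2\sqrt v<1$. So one of them lies in $[-T,1-T]$ and one in $[\ell-1,\ell]$. At these two points the probability is $O(\eps^m)$ and $1-O(\eps^m)$, respectively. As it is monotone in $L$, the theorem follows for all remaining $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:moments}(b) and of Corollary~\ref{cor}: The middle range}

\begin{proof}[Proof of Theorem~\ref{thm:moments}(b)]
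Let $X=(H+\frac32-\lambda)/\sigma$. We first show that
\begin{equation}\label{eq:crude}
\E X^{2s}\ll\eps^{-A}
\end{equation}
for some $A=A(s)$. If $p\le n$, then $p\asymp\eps^{-3/2}$, $\lambda\asymp\sqrt{np}$ and $\sigma\asymp\sqrt n\,p^{-1/6}$. In this case \eqref{eq:crude} follows from part (a) with $m=1$ and from \eqref{eq:ask}. If $n\le p\le n^2$, then $\sigma\gg1$, and both $\rho$ and $M-\lambda$ are $O(n^2/p)=O(\eps^{-3/2})$. As $\sigma X=M-\lambda-\frac12-\Delta$, the bound now follows from part (c) and \eqref{eq:csk}.

By \eqref{eq:crude} we may assume that $\eps$ is small. We apply Theorem~\ref{thm:law} with a large order $N$, and write $\Phi=\sum_{j+k<N}u^jv^kF_{j,k}$. Together with \eqref{eq:tails} it gives $\P\{|X|>\ell\}\ll\eps^N$. By the Cauchy--Schwarz inequality, this event contributes $O(\eps^{(N-A)/2})$ to $\E X^s$. On the complementary event we sum by parts and use \eqref{eq:tails} once more. With $h=1/\sigma=2\sqrt v$, we obtain
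\[
\E X^s=\sum_{t\in h(\Z-\lambda)}\Big(t-\frac h2\Big)^s\big(\Phi(t)-\Phi(t-h)\big)+O\big(\ell^s\eps^N+\eps^{(N-A)/2}\big).
\]
For large $N$, formula \eqref{eq:sheppard} with $K=2m$ turns this into
\[
\E X^s=\sum_{0\le i\le s/2}\binom s{2i}\frac{v^i}{2i+1}\int t^{s-2i}\,d\Phi(t)+O(\eps^m).
\]
Integration by parts expresses each $\int t^l\,dF_{j,k}$ as a rational combination of moments of $F$. For the first order terms we use $\int t^s\,d(t^2F')=-s\mu_{s+1}$ and $\int t^s\,dF''=s(s-1)\mu_{s-2}$, and note that the term $i=1$ adds $vs(s-1)\mu_{s-2}/6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Let $\delta=\E H+\frac32-\kappa_1^{(p)}\sqrt n$, and fix a small $\gamma\in(0,\frac13)$. For $p\le n^\gamma$, part (a) of Theorem~\ref{thm:moments} gives $\delta\ll p^An^{-1/2}=o(1)$.

By part (b) there is a polynomial $B_m$ such that
\[
\E H+\tfrac32=\lambda\big(1+uB_m(u,v)+O(\eps^m)\big).
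\]
Letting $n\to\infty$ with $p$ fixed, we get $\kappa_1^{(p)}=\sqrt{4p+1}\,\big(1+u_0B_m(u_0,0)+O(u_0^m)\big)$, where $u_0=(4p+1)^{-2/3}$. For $p\le2n$, both $u-u_0$ and $v$ are $O(p^{1/3}/n)$. Hence
\[
\delta=\sqrt{(4p+1)n}\,\bigg(\sqrt{1+\frac{4p-1}{4n}}-1+O\Big(\frac{p^{1/3}}n+p^{-2m/3}\Big)\bigg).
\]
With $m$ large, this shows that $\delta\asymp p^{3/2}n^{-1/2}$ for $n^\gamma\le p\le2n$. For $p>2n$ we have $H\ge2p-1$ and $\kappa_1^{(p)}\sqrt n\le(\sqrt2+o(1))p$, so that $\delta\to\infty$. This proves (i).

(ii) The condition says that $\eps\to0$, and it is sufficient by Theorem~\ref{thm:law}. If it fails, then along a subsequence either $p$ is constant or $\rho$ is bounded. In the first case $H/\sqrt n$ has a non-degenerate limit law on a half-line~\cite{Feierl}. This is not an affine image of $F$, and the convergence of types theorem applies. In the second case part (c) shows that the integer variable $\Delta$ is tight. So the law of $H$ has an atom whose mass stays bounded away from zero, which rules out a continuous limit.
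\end{proof}

\end{document}
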